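\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ND}{Y_{\rm nd}}
\newcommand{\Bone}{\boldsymbol{1}}
\newcommand{\hf}{\hat{f}}
\newcommand{\dummy}{\hat{z}}
\newcommand{\tv}{\tilde{v}}
\newcommand{\cP}{\mathrm{P}}
\newcommand{\cNP}{\mathrm{NP}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{On the hardness of generating small nondominated sets\\
in multi-objective combinatorial optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
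An algorithm for a multi-objective problem is \emph{output-polynomial} if it generates the nondominated set in time polynomial in the size of the input and of that set.
It has been an open question whether such algorithms exist for the bi-objective unconstrained (knapsack) problem and for the bi-objective spanning tree problem.
We show that they do not, unless $\cP=\cNP$.
The obstruction does not depend on the structure of the feasible set: unless $\cNP\subset\cP/\mathrm{poly}$, no binary problem with exponentially many feasible solutions and two arbitrary linear objectives has an output-polynomial algorithm.
We also determine the exact price of generation.
For any fixed number $p\geq2$ of objectives, the optimal exponent $\alpha$ for solving the unconstrained problem with $n$ variables in time $2^{\alpha n}$ times a polynomial in the input and output sizes equals the optimal exponent for Subset Sum.
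The generic method that explores one search zone per local upper bound is optimal in this sense.
All lower bounds follow from one construction, which turns an arbitrary search zone into the only unexplored zone of an instance whose other nondominated points are few and known.
\end{abstract}

\section{Introduction}

The nondominated set of a multi-objective combinatorial optimization (MOCO) problem may be exponentially large, even with two objectives.
Such instances are fragile, however: for a fixed number of objectives, the expected number of nondominated points becomes polynomial after a small random perturbation of the costs \citep{BruRog15}.
One would therefore like to have algorithms that are fast whenever the nondominated set $\ND$ is small.
An algorithm is called \emph{output-polynomial} if its running time is polynomial in the input length and in $|\ND|$.

\citet{KlaLacVan15} describe the part of the objective space where further nondominated points may lie as a union of \emph{search zones}, one for each \emph{local upper bound}.
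Using a bound of \citet{KapRubShaVer08}, they show that $O(|\ND|^{\lfloor p/2\rfloor})$ explorations of search zones suffice to generate $\ND$ with $p$ objectives.
For fixed $p$ their method is output-polynomial except for the explorations, each of which is a budget constrained program and is usually NP-hard.
This does not show that generation is hard.
The usual hard instances of budget constrained programs have exponentially many nondominated points, and on them an output-polynomial algorithm may take exponential time.

\citet{BokEhrMorMut17} study this issue systematically.
They observe that the above method is output-polynomial for global minimum cuts with nonnegative costs.
They exhibit a class of instances for which budget constrained programs are NP-hard although generation is output-polynomial.
They also prove that the bi-objective $s$-$t$ path problem has no output-polynomial algorithm unless $\cP=\cNP$.

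The most basic case has remained unsettled.
In the bi-objective \emph{unconstrained} problem every subset of $n$ items is feasible, and the task amounts to computing the trade-off between weight and profit in a knapsack instance.
\citet{Bok18} relates its complexity to that of the bi-objective spanning tree problem, and both are stated as open by \citet{Rog20} and by \citet{GorKlaSud21}.
The main candidate for an output-polynomial algorithm was the dynamic program of \citet{NemUll69}.
\citet{NikAnaNarRog26} recently ruled out this particular algorithm, and again record the general question as open.

We answer the question and prove the following, for every fixed $p\geq2$.
\begin{itemize}
\item The unconstrained problem has an output-polynomial algorithm if and only if $\cP=\cNP$. Deciding whether a list of nondominated points is complete is coNP-hard, even if at most one point, known in advance, can be missing (Theorem~\ref{th:unconstrained}).
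\item The hardness extends to spanning trees, assignments, $s$-$t$ cuts and uniform matroids (Corollary~\ref{cor:classical}). Unless $\cNP\subset\cP/\mathrm{poly}$, it extends to \emph{every} binary problem with exponentially many feasible solutions and unrestricted linear costs (Theorem~\ref{th:universal}).
\item Up to factors that are subexponential in $n$ or polynomial in the input and output sizes, generating $\ND$ for the unconstrained problem costs exactly as much as solving Subset Sum on $n$ numbers (Theorem~\ref{th:exponent}). In this sense the explorations in the method of \citet{KlaLacVan15} cannot be avoided.
\end{itemize}

Section~\ref{sec:background} fixes the notation and states the embedding theorem on which all lower bounds rest.
Section~\ref{sec:isolation} develops the main tool, a way of adding items to a knapsack instance that makes optimal solutions almost greedy at every total size but one.
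Section~\ref{sec:embedding} proves the embedding theorem, and Section~\ref{sec:complexity} derives the complexity results.
Section~\ref{sec:conclusions} discusses their limits and some open questions.

\section{Background and motivations}\label{sec:background}

\subsection{Multi-objective combinatorial optimization setting}

The number $p\geq 2$ of objectives is fixed throughout, and constants hidden by the $O$-notation may depend on it.
Logarithms are in base two.
An instance has the form
\begin{equation}\label{eq:moco}
\min\Big\{f(x)=\sum_{i=1}^n x_i\,c^i \;:\; x\in X\Big\},
\end{equation}
where $\emptyset\neq X\subset\{0,1\}^n$ and the cost vectors $c^i\in\Z^p$ are written in binary.
We denote the input length by $L$.
The instance is \emph{unconstrained} if $X=\{0,1\}^n$, in which case we identify it with $f$.
We also identify a solution $x$ with the set of \emph{items} $i$ such that $x_i=1$.

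For $z,z'\in\R^p$ we write $z\leqq z'$ if $z_j\leq z'_j$ for all $j$ ($z$ \emph{weakly dominates} $z'$), and $z<z'$ if $z_j<z'_j$ for all $j$ ($z$ \emph{strictly dominates} $z'$).
We say that $z$ \emph{dominates} $z'$ if $z\leqq z'$ and $z\neq z'$.
A set is \emph{stable} if none of its points dominates another.
The set $\ND=\ND(f)$ consists of the points of $f(X)$ that no point of $f(X)$ dominates, and a solution is \emph{efficient} if its image lies in $\ND$.
The all-ones vector is $\Bone$, and $t^+=\max\{t,0\}$.

In the \emph{Subset Sum} problem we are given nonnegative integers $a_1,\dots,a_n,b$ and ask whether $\sum_i a_ix_i=b$ for some $x\in\{0,1\}^n$.
It is NP-complete \citep{Kar72}.

\subsection{Search zones and the generic method}

We recall some notions from \citet{KlaLacVan15}.
Fix a closed box that contains $f(X)$ in its interior, and let $N\subset f(X)$ be stable.
A point $u$ of the box is a \emph{local upper bound} of $N$ if no point of $N$ strictly dominates $u$, whereas every other point $\bar u\geqq u$ of the box is strictly dominated by a point of $N$.
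The set of local upper bounds is $U(N)$.
The \emph{search zone} of a point $u$ is
$$C(u)=\{z\in\R^p: z<u\}.$$
A feasible point lies in a zone $C(u)$ with $u\in U(N)$ exactly when no point of $N$ weakly dominates it.
To \emph{explore} a zone means to return a point of $\ND$ in it, or to report that there is none.
The \emph{generic method} starts from $N=\emptyset$, explores zones of $U(N)$, and updates $U(N)$ whenever a point is found.

\begin{proposition}[\citealp{KlaLacVan15}]\label{prop:generic}
The generic method generates $\ND$ with $O(|\ND|^{\lfloor p/2\rfloor})$ explorations.
Its other operations take time polynomial in $L$ and $|\ND|$.
\end{proposition}

\subsection{Embedding a search zone into an instance with few nondominated points}

To improve on the generic method, one could hope that a zone becomes easy to explore when the rest of the nondominated set is small and known.
Our main theorem shows that every zone of every unconstrained instance can occur in this situation.
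The parameter $q$ trades the number of added variables against the number of added nondominated points.

\begin{theorem}\label{th:embedding}
Let $f$ be an unconstrained instance with $n\geq2$ variables, let $u\in\Z^p$, and let $q\in\{2,\dots,n\}$.
One can construct in polynomial time an unconstrained instance $\hf$ with $n+(q\log n)^{O(1)}$ variables and a vector $\tau\in\Z^p$ such that, with $N=\ND(\hf)\setminus C(\tau+u)$:
\begin{itemize}
\item[(1)] $\ND(\hf)\cap C(\tau+u)=\tau+\big(\ND(f)\cap C(u)\big)$;
\item[(2)] at most $K=n^{O(1)}(6q)^{n/q}$ solutions have their image in $N$, and they can be listed in time polynomial in $K$ and in the encoding length of $(f,u)$;
\item[(3)] $\tau+u$ is a local upper bound of $N$;
\item[(4)] all coefficients of $\hf_1$ are positive and all coefficients of $\hf_2$ are negative.
\end{itemize}
\end{theorem}

We shall use two values of $q$.
For $q=n$, both the number of variables and $K$ are polynomial in $n$.
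For $q=\lceil\log n\rceil$, only $(\log n)^{O(1)}$ variables are added and $K=2^{o(n)}$.
By (4), when $p=2$ the instance $\hf$ is a knapsack instance with positive weights and profits.

\subsection{Related concepts}

To hide the points outside $C(u)$ we use $p$ points, each of which agrees with $u$ in one component and is very small in the others.
These are the \emph{dummy points} of \citet{KlaLacVan15}, placed at $u$.
Two such points are also the device in the reduction of \citet{BokEhrMorMut17}, where they are the costs of two additional $s$-$t$ paths.
There the graph prevents these paths from being combined with the rest of the instance.
Without constraints, every added item can be combined with every subset of the others, and controlling these combinations is the difficulty we have to overcome.

We do so with the classical reduced cost argument, by which an optimal knapsack solution differs little from a greedy one when the integrality gap is small \citep[see][]{BalZem80}.
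That adding items can shrink a nondominated set by a superpolynomial factor was shown by \citet{NikAnaNarRog26}.

\section{Isolation of one total size in a knapsack instance}\label{sec:isolation}

In this section items have only a size and a value.

\begin{definition}
A \emph{system} is a nonempty finite set $A$ of items, where item $i$ has a positive integer \emph{size} $s_i$ and a rational \emph{value} $v_i$ of any sign.
Its \emph{slope} is $v_i/s_i$.
For $S\subset A$ we write $s(S)=\sum_{i\in S}s_i$ and $v(S)=\sum_{i\in S}v_i$, and we call $s(S)$ the size of $S$.
A subset is \emph{best} if it has maximum value among the subsets of $A$ of exactly the same size.
\end{definition}

\subsection{Introductory examples and geometric interpretation}

We first observe that adding items cannot suffice by itself.

\begin{example}
Let $p=2$ and $c^i=(a_i,-a_i)$ for $i=1,\dots,n$, and add arbitrary further items.
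Let $S$ consist of the added items whose two costs have a negative sum.
The union of $S$ with any subset of the original items minimizes $f_1+f_2$ and is thus efficient.
Hence the new nondominated set contains a translate of the whole old one.
\end{example}

We shall therefore add large terms to the original costs.
They are given by a size and a value for each item, and are scaled so that only best subsets can be efficient.
The original costs then serve only to compare best subsets of the same size.
The original items must have several different slopes, since otherwise the situation of the example reappears.
This is compatible with ties at a prescribed size.

\begin{example}
Four items of sizes $11,12,13,14$ and values $10,20,30,40$ have distinct slopes.
The subsets of size $25$ are $\{11,14\}$ and $\{12,13\}$, and both have value $50$, because the last digit of the size determines the value.
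\end{example}

In this way all $2^n$ original solutions can be made to tie at one size $\kappa$.
Large ties then occur at other sizes as well, and they have to be destroyed.
Consider the best value as a function of the size.
Where this function is close to its concave envelope, the best subsets are close to a greedy subset, so there are few choices for the original items.
We add \emph{fillers} that are useless up to size $\kappa$ and bring the function close to its envelope at all larger sizes.
A second application of this step, to the complements of the subsets, takes care of the smaller sizes.

\subsection{Best subsets and their loss}

For $\lambda\in\R$, the \emph{loss} of $S\subset A$ at $\lambda$ is
\begin{equation}\label{eq:loss}
\delta^A_\lambda(S)=\sum_{i\in S}(\lambda s_i-v_i)^+ +\sum_{i\in A\setminus S}(v_i-\lambda s_i)^+ .
\end{equation}
Thus item $i$ contributes $s_i\,|v_i/s_i-\lambda|$ if it is \emph{misplaced}, that is, if it is selected with a slope below $\lambda$ or omitted with a slope above $\lambda$.
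Otherwise it contributes nothing.
The \emph{mirror} $\bar A$ of $A$ has the same items and sizes, and the opposite values.

\begin{lemma}\label{lem:loss}
Let $S\subset A$ and $\lambda\in\R$.
\begin{itemize}
\item[(1)] If $S$ is best, then $\delta^A_\lambda(S)\leq\delta^A_\lambda(S')$ for every $S'\subset A$ of the same size.
\item[(2)] If $A'\subset A$, then $\delta^{A'}_\lambda(S\cap A')\leq\delta^A_\lambda(S)$.
\item[(3)] $S$ is best in $A$ if and only if $A\setminus S$ is best in $\bar A$, and $\delta^A_\lambda(S)=\delta^{\bar A}_{-\lambda}(A\setminus S)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\delta^A_\lambda(S)=\sum_{i\in A}(v_i-\lambda s_i)^+ +\lambda s(S)-v(S)$, which gives (1).
All terms of \eqref{eq:loss} are nonnegative, which gives (2).
In $\bar A$, the set $A\setminus S$ has size $s(A)-s(S)$ and value $v(S)-v(A)$, and its loss at $-\lambda$ is \eqref{eq:loss} with the two sums exchanged.
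This gives (3).
\end{proof}

\subsection{Construction of the fillers}

The next lemma treats the sizes above $\kappa$.
The tolerated loss grows with $|\lambda|$, which allows us to space the slopes of the fillers geometrically and keeps their number small.

\begin{lemma}\label{lem:fillers}
Let $A$ be a system, and let $\kappa$ and $D$ be integers with $0\leq\kappa\leq s(A)$ and $1\leq D\leq s(A)$.
There is a set $F$ of new items with the following properties.
\begin{itemize}
\item[(1)] If $k\leq\kappa$ and $A$ has a subset of size $k$, then $A\cup F$ and $A$ have the same best subsets of size $k$.
\item[(2)] For every integer $k$ with $\kappa<k\leq s(A\cup F)$, the system $A\cup F$ has a subset of size $k$, and there is $\lambda\in\R$ such that all its best subsets $S$ of size $k$ satisfy
\begin{equation}\label{eq:small}
\delta^{A\cup F}_\lambda(S)\leq 2D(1+|\lambda|).
\end{equation}
\item[(3)] Let $\sigma=s(A)+1$ and $\theta=\lceil\sigma/D\rceil$, let $\mu\geq2$ be the least power of two above $\sum_{i\in A}|v_i|$, and let $\omega=\theta\log\sigma\log\mu$.
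Then $|F|=O(\omega^3)$ and $s(A\cup F)=O(\omega^4\sigma)$.
All slopes lie in $[-\mu,\mu]$, and the values in $F$ have a common denominator which is $O(\omega^2)$.
\end{itemize}
The set $F$ can be computed in time polynomial in $\sigma$ and in the encoding length of $A$.
\end{lemma}

\begin{proof}
Let $\ell$ be the least positive integer with $2^\ell>13\theta\ell^2\sigma$, and put
$$\Delta=2^\ell-1,\qquad Q=2\ell\sigma+\Delta .$$
Let $R$ be the least power of two with $R\geq Q/D$; note that $R\geq2$.
Let $\mu=\lambda_1>\dots>\lambda_T=-\mu$ be the distinct numbers of the form $\pm j2^h/R$, with integers $0\leq j\leq R$ and $0\leq h\leq\log\mu$.
They include $0$ and all $\pm2^h$.
Consecutive ones differ by at most $1/R$ in $[-1,1]$, and by at most $2^h/R$ in $\pm[2^{h-1},2^h]$.
Hence
\begin{equation}\label{eq:grid}
\lambda_t-\lambda_{t+1}\leq 2(1+|\lambda_t|)/R,\qquad t=1,\dots,T-1.
\end{equation}
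The set $F$ consists of three kinds of items, specified by their sizes and slopes:
\begin{itemize}
\item for each $t=1,\dots,T$, a \emph{block} of $\ell$ pairs of items of slope $\lambda_t$, where pair $j=0,\dots,\ell-1$ has sizes $\sigma$ and $\sigma+2^j$;
\item \emph{starters} of slope $\mu$ and sizes $\kappa+1+jD$, for $j=0,\dots,2\ell\theta-1$;
\item \emph{adjusters} of slope $-\mu$ and sizes $2^j$, for $j=0,\dots,\ell-1$.
\end{itemize}
A block has total size $Q$, and by taking one item from each of its pairs we can obtain every integer size in $[\ell\sigma,\ell\sigma+\Delta]$.
The adjusters yield every integer size in $[0,\Delta]$.
Since $\theta D\leq2\sigma$, each starter has size at most $5\ell\sigma$, so the starters have total size at most $10\theta\ell^2\sigma$.
The slopes in $A$ lie strictly between $-\mu$ and $\mu$.

\medskip
\emph{Proof of (1).}
Starters and block items are larger than $\kappa$.
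A subset of size $k\leq\kappa$ that is not contained in $A$ therefore consists of items of $A$ and at least one adjuster.
Its value is at most
$$\sum_{i\in A}v_i^+-\mu<-\sum_{i\in A}(-v_i)^+,$$
and so it is less than the value of every subset of $A$.

\medskip
\emph{Proof of (2).}
By Lemma~\ref{lem:loss}(1), it suffices to find one subset of size $k$ and one $\lambda$ that satisfy \eqref{eq:small}.
Let $G_t$ be the set of items of $A\cup F$ with slope greater than $\lambda_t$, and let $\gamma_t=s(G_t)$.
Then $\gamma_1=0$.
The set $G_{t+1}\setminus G_t$ contains only items of block $t$, items of $A$ and starters, so that
\begin{equation}\label{eq:step}
0\leq\gamma_{t+1}-\gamma_t\leq Q+\sigma+10\theta\ell^2\sigma\leq\Delta+13\theta\ell^2\sigma\leq2\Delta .
\end{equation}

\emph{Case 1: $\kappa<k\leq2\ell\sigma$.}
Write $k=\kappa+1+jD+k'$ with integers $j\geq0$ and $0\leq k'<D$.
As $\sigma\leq\theta D$, we have $j<2\ell\theta$.
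Take starter $j$ and adjusters of total size $k'$.
At $\lambda=\mu$ only these adjusters are misplaced, and the loss is $2\mu k'\leq2D(1+\mu)$.

\emph{Case 2: $2\ell\sigma<k\leq\gamma_T+2\ell\sigma$.}
Choose $t<T$ with $\gamma_t<k-2\ell\sigma\leq\gamma_{t+1}$.
By \eqref{eq:step}, $k-\gamma_t$ lies in $[2\ell\sigma,2\ell\sigma+2\Delta]$.
We can thus complete $G_t$ to size $k$ with items of blocks $t$ and $t+1$, which are disjoint from $G_t$.
At $\lambda=\lambda_t$ only the selected items of block $t+1$ are misplaced.
By \eqref{eq:grid} the loss is at most $Q(\lambda_t-\lambda_{t+1})\leq2D(1+|\lambda_t|)$.

\emph{Case 3: $k>\gamma_T+2\ell\sigma$.}
The items outside $G_T$ are the adjusters and the items of block $T$, all of slope $-\mu$.
The adjusters yield all sizes from $0$ to $\Delta$, and each block item has size at most $\sigma+2^{\ell-1}\leq\Delta+1$.
Adding the block items one at a time, we see that these items together yield all sizes from $0$ to $s(A\cup F)-\gamma_T$.
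So $G_T$ can be completed to size $k$, with loss zero at $\lambda=-\mu$.

\medskip
\emph{Proof of (3).}
The minimality of $\ell$ gives $2^\ell\leq26\theta\ell^2\sigma$, and $\theta\leq\sigma$ then gives $\ell=O(\log\sigma)$.
Hence $Q=O(\theta\ell^2\sigma)$, $R=O(\theta^2\ell^2)$ and $T=O(\theta^2\ell^2\log\mu)$.
Finally $|F|=2\ell T+2\ell\theta+\ell$, $s(F)\leq TQ+10\theta\ell^2\sigma+\Delta$, and all values in $F$ are multiples of $1/R$.
\end{proof}

We now apply the lemma on both sides of $\kappa$.
Let $A_0$ be a system that has a subset of size $\kappa$, and let $D$ be an integer with $1\leq D\leq s(A_0)$.
\begin{itemize}
\item[] \emph{Step 1.} Apply Lemma~\ref{lem:fillers} to $A_0$, $\kappa$ and $D$. Call the fillers $F_1$, and let $A_1=A_0\cup F_1$.
\item[] \emph{Step 2.} Apply Lemma~\ref{lem:fillers} to $\bar A_1$, $s(A_1)-\kappa$ and $D$. Let $F_2$ be the mirror of the resulting fillers, and let $A_2=A_1\cup F_2$.
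\end{itemize}

\begin{proposition}\label{prop:isolation}
Let $k^*=\kappa+s(F_2)$.
\begin{itemize}
\item[(1)] The best subsets of $A_2$ of size $k^*$ are the sets $S\cup F_2$, where $S$ is a best subset of $A_0$ of size $\kappa$.
\item[(2)] For every $k\in\{0,\dots,s(A_2)\}\setminus\{k^*\}$ there is $\lambda\in\R$ such that all best subsets $S$ of $A_2$ of size $k$ satisfy $\delta^{A_0}_\lambda(S\cap A_0)\leq2D(1+|\lambda|)$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:loss}(3), the best subsets of $A_2$ of size $k$ are the complements of the best subsets of $\bar A_2$ of size $\bar k=s(A_2)-k$.
Note that $\bar k\leq s(A_1)-\kappa$ if and only if $k\geq k^*$.

If $k<k^*$, then Lemma~\ref{lem:fillers}(2) applies to $\bar k$ in Step~2, and (2) follows from Lemma~\ref{lem:loss}(3) and~(2).

Let $k\geq k^*$ and $k_1=k-s(F_2)$, so that $\kappa\leq k_1\leq s(A_1)$.
The system $A_1$ has a subset of size $k_1$, by assumption if $k_1=\kappa$ and by Lemma~\ref{lem:fillers}(2) in Step~1 otherwise.
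Its complement in $A_1$ has size $\bar k$.
By Lemma~\ref{lem:fillers}(1) in Step~2, the systems $\bar A_2$ and $\bar A_1$ have the same best subsets of size $\bar k$.
Taking complements, the best subsets of $A_2$ of size $k$ are the sets $S\cup F_2$, where $S$ is a best subset of $A_1$ of size $k_1$.
If $k=k^*$, then $k_1=\kappa$, and Lemma~\ref{lem:fillers}(1) in Step~1 gives (1).
If $k>k^*$, then $k_1>\kappa$, and Lemma~\ref{lem:fillers}(2) in Step~1 together with Lemma~\ref{lem:loss}(2) gives (2).
\end{proof}

\section{Construction and properties of the embedding}\label{sec:embedding}

In this section we prove Theorem~\ref{th:embedding}.
Let $f$, with cost vectors $c^1,\dots,c^n$, and $u$ and $q$ be as in its statement.

\subsection{A system in which all solutions tie}

Assign each $i\in\{1,\dots,n\}$ to a \emph{group} $g(i)\in\{1,\dots,q\}$, with at most $\lceil n/q\rceil$ indices per group.
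Let $r$ be the least integer with $2^r>nq$, so that $2^r\leq2nq$, and put
$$B=34nq^2,\qquad \kappa=nB+nq,\qquad D=n^2 .$$
The system $A_0$ consists of the following items.
\begin{center}
\begin{tabular}{llcc}
\hline
items & index & size & value\\
\hline
main items & $i=1,\dots,n$ & $B+g(i)$ & $g(i)B$\\
coarse slack items & $j=0,\dots,r-1$ & $2^jB$ & $0$\\
fine slack items & $j=0,\dots,r-1$ & $2^j$ & $2^jB$\\
dummy items & $j=1,\dots,p$ & $\kappa$ & $nqB$\\
\hline
\end{tabular}
\end{center}

\begin{lemma}\label{lem:tie}
The subsets of $A_0$ of size $\kappa$ are the $p$ singletons formed by the dummy items and, for each $x\in\{0,1\}^n$, exactly one set made of the main items of $x$ and of slack items.
All these subsets are best.
\end{lemma}

\begin{proof}
A subset of size $\kappa$ that contains a dummy item contains nothing else.
Every main or slack item has size $aB+b$ and value $bB$, where $(a,b)$ is $(1,g(i))$, $(2^j,0)$ or $(0,2^j)$.
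The sum of the numbers $b$ over all these items is less than $3nq<B$.
Hence a set of such items has size $\kappa$ if and only if its numbers $a$ sum to $n$ and its numbers $b$ sum to $nq$.
Its value is then $nqB$, the value of a dummy item.
Given $x$, the coarse and fine slack items must supply $n-\sum_ix_i$ and $nq-\sum_ig(i)x_i$, respectively.
Both integers lie in $[0,2^r-1]$, so this can be done in exactly one way.
\end{proof}

Let $A_2=A_0\cup F_1\cup F_2$ and $k^*$ be obtained from $A_0$, $\kappa$ and $D$ as in Proposition~\ref{prop:isolation}.

\begin{lemma}\label{lem:size}
We have $|A_2|=n+(q\log n)^{O(1)}$ and $s(A_2)=n^{O(1)}$, and $A_2$ can be computed in time $n^{O(1)}$.
\end{lemma}

\begin{proof}
We have $|A_0|=n+2r+p$ and $s(A_0)=O(nqB)=O(q^3D)$.
We use Lemma~\ref{lem:fillers}(3) and $q\leq n$.
In Step~1, $\sigma$ and $\mu$ are $n^{O(1)}$ and $\theta=O(q^3)$, so $\omega=O(q^3\log^2n)$.
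Therefore $|F_1|$ and $s(A_1)/D$ are $(q\log n)^{O(1)}$, and $\sum_{i\in A_1}|v_i|\leq\mu\,s(A_1)=n^{O(1)}$.
In Step~2, it follows that $\sigma$ and $\mu$ are again $n^{O(1)}$ and that $\theta$ and $\omega$ are $(q\log n)^{O(1)}$.
The claims follow.
\end{proof}

\subsection{The number of solutions of other sizes}

We break the ties among fillers lexicographically.
Number the items of $F_1\cup F_2$ from $0$ to $\varphi-1$, and let $R_0$ be the least common denominator of their values.
Define integers
$$\tv_i=\begin{cases}2^\varphi R_0v_i & \text{if } i\in A_0,\\ 2^\varphi R_0v_i+2^j & \text{if $i$ is filler number $j$.}\end{cases}$$
A subset of $A_2$ is \emph{retained} if it maximizes $\tv$ among the subsets of its size.
The added terms sum to less than $2^\varphi$, so every retained set is best.
The residue of $\tv(S)$ modulo $2^\varphi$ determines the fillers in $S$, so retained sets of the same size contain the same fillers.
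By Proposition~\ref{prop:isolation}(1), all best subsets of size $k^*$ contain the same fillers, and so they are all retained.

\begin{proposition}\label{prop:count}
For each $k\neq k^*$, at most $2^{2r+p+1}(6q)^{n/q}$ sets of size $k$ are retained.
\end{proposition}

\begin{proof}
Fix $\lambda$ as in Proposition~\ref{prop:isolation}(2).
The main items of group $g$ have slope $\rho_g=gB/(B+g)\in[0,q]$, and for $g<q$ we have
$$\rho_{g+1}-\rho_g=\frac{B^2}{(B+g)(B+g+1)}\geq\frac14 .$$
So at most one group, which we call \emph{exceptional}, satisfies $|\rho_g-\lambda|<1/8$.
For every other group,
$$1+|\lambda|\leq1+q+|\rho_g-\lambda|\leq\big(8(1+q)+1\big)|\rho_g-\lambda|\leq17q\,|\rho_g-\lambda| .$$
A misplaced main item outside the exceptional group thus contributes at least $B(1+|\lambda|)/(17q)$ to the loss.
By Proposition~\ref{prop:isolation}(2), a retained set of size $k$ has at most $34qD/B=n/q$ such items.

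A retained set of size $k$ is determined by these misplaced items, by its items in the exceptional group, and by its slack and dummy items.
Using $\sum_{j\leq n/q}\binom nj\leq q^{n/q}(1+1/q)^n\leq(\mathrm{e}q)^{n/q}$, the number of possibilities is at most
$$(\mathrm{e}q)^{n/q}\cdot2^{\lceil n/q\rceil}\cdot2^{2r+p}\leq2^{2r+p+1}(6q)^{n/q}.$$
\end{proof}

\subsection{The objective functions}

Let $m=-1-\|u\|_\infty-\sum_{i=1}^n\|c^i\|_\infty$, which is smaller than all components of $u$ and of the points $f(x)$.
The dummy point $\dummy^j$ has component $j$ equal to $u_j$ and all other components equal to $m$.
To each item $i\in A_2$ we attach a vector $d^i\in\Z^p$, namely $c^i$ for main item $i$, $\dummy^j$ for dummy item $j$, and zero for all other items.
Put $d(S)=\sum_{i\in S}d^i$ and
$$H=1+\sum_{i\in A_2}\|d^i\|_\infty,\qquad H'=H\Big(1+\sum_{i\in A_2}|\tv_i|\Big).$$
The instance $\hf$ has one variable for each item of $A_2$ and is given by
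\begin{equation}\label{eq:objective}
\hf(S)=H's(S)\,(1,-1,0,\dots,0)-H\tv(S)\,\Bone+d(S).
\end{equation}

\begin{lemma}\label{lem:scales}
If $s(S)>s(S')$, then $\hf_1(S)>\hf_1(S')$ and $\hf_2(S)<\hf_2(S')$.
A set $S$ is efficient for $\hf$ if and only if it is retained and there is no retained set $S'$ of the same size such that $d(S')$ dominates $d(S)$.
\end{lemma}

\begin{proof}
For any two sets, each component of the last term of \eqref{eq:objective} differs by less than $H$, and each component of the sum of the last two terms differs by less than $H'$.
Since sizes are integers, the first claim follows, and dominance can only occur between sets of equal size.
Let $s(S)=s(S')$.
If $\tv(S')>\tv(S)$, then $\hf(S')<\hf(S)$, because $\tv$ is integral.
If $\tv(S')=\tv(S)$, then $\hf(S')-\hf(S)=d(S')-d(S)$.
This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:embedding}]
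By Lemma~\ref{lem:size}, $\hf$ has the stated number of variables and can be computed in polynomial time.
Property (4) is the first claim of Lemma~\ref{lem:scales}, applied to a singleton and the empty set.

The first two terms of \eqref{eq:objective} are the same for all retained sets of size $k^*$.
Let $\tau$ be their sum, which can be read off from the union of $F_2$ with a dummy item.
By Proposition~\ref{prop:isolation}(1) and Lemma~\ref{lem:tie}, there are $2^n+p$ retained sets of size $k^*$, with images
$$\tau+f(x)\quad(x\in\{0,1\}^n)\qquad\text{and}\qquad\tau+\dummy^j\quad(j=1,\dots,p).$$
By the choice of $m$ and since $p\geq2$, no $\dummy^j$ is dominated by another dummy point or by a point $f(x)$.
If $f(x)\notin C(u)$, then $f_j(x)\geq u_j$ for some $j$, and $\dummy^j$ dominates $f(x)$.
If $f(x)\in C(u)$, then no dummy point dominates $f(x)$.
By Lemma~\ref{lem:scales}, the efficient sets of size $k^*$ therefore yield exactly the points of $\tau+(\ND(f)\cap C(u))$, which lie in $C(\tau+u)$, and the points $\tau+\dummy^j$, which do not.

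Now compare a set $S$ of another size with the sets whose images are $\tau+\dummy^1$ and $\tau+\dummy^2$.
Lemma~\ref{lem:scales} gives $\hf_1(S)>\tau_1+u_1$ if $s(S)>k^*$, and $\hf_2(S)>\tau_2+u_2$ if $s(S)<k^*$.
In both cases $\hf(S)\notin C(\tau+u)$.
This proves (1).

No point of $N$ strictly dominates $\tau+u$.
Any other point $\bar u\geqq\tau+u$ exceeds $\tau+u$ in some component $j$, and is then strictly dominated by $\tau+\dummy^j\in N$.
This proves (3).

The solutions with image in $N$ are the $p$ sets with images $\tau+\dummy^j$ and the efficient sets of size other than $k^*$.
There are $n^{O(1)}$ sizes and $2^{2r}\leq4n^4$, so Proposition~\ref{prop:count} gives the bound $K$, which even holds for the retained sets of these sizes.
To list them, compute by dynamic programming, for all $i$ and $k$, the maximum of $\tv$ over the subsets of the first $i$ items that have size $k$.
The table has $n^{O(1)}$ entries.
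Tracing back along all optimal transitions lists the retained sets of any given size in polynomial time per set.
We do this for every $k\neq k^*$ and discard the dominated sets by pairwise comparison.
This proves (2).
\end{proof}

\section{Complexity of generating the nondominated set}\label{sec:complexity}

We apply Theorem~\ref{th:embedding} to an instance $a_1,\dots,a_n,b$ of Subset Sum by setting
\begin{equation}\label{eq:subsetsum}
c^i=(a_i,-a_i,0,\dots,0),\qquad u=(b,-b,0,\dots,0)+\Bone .
\end{equation}
All feasible points of $f$ are nondominated, and $f(x)<u$ holds if and only if $\sum_ia_ix_i=b$.
With $z^*=\tau+u-\Bone$, which is not in $N$, we obtain
\begin{equation}\label{eq:alternative}
\ND(\hf)=\begin{cases}N\cup\{z^*\}&\text{if the Subset Sum instance has a solution,}\\ N&\text{otherwise.}\end{cases}
\end{equation}
In both cases $|\ND(\hf)|\leq K+1$.

\subsection{The unconstrained problem}

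\begin{theorem}\label{th:unconstrained}
For every fixed $p\geq2$, the following hold for the unconstrained problem.
\begin{itemize}
\item[(1)] Deciding whether the images of a given list of solutions form the whole nondominated set is coNP-complete.
It remains coNP-hard when all listed solutions are efficient and at most one nondominated point, specified in the input, can be missing.
\item[(2)] The nondominated set can be generated in output-polynomial time if and only if $\cP=\cNP$.
\item[(3)] All efficient solutions can be generated in time polynomial in $L$ and in their number if and only if $\cP=\cNP$.
\end{itemize}
For $p=2$ this is already true for knapsack instances with positive weights and profits.
\end{theorem}

\begin{proof}
We use \eqref{eq:subsetsum} with $q=n$, so that $K=n^{O(1)}$.

(1) A set of feasible points equals $\ND$ if and only if it is stable and every feasible point is weakly dominated by one of its points.
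So the problem is in coNP.
The solutions with image in $N$ can be listed in polynomial time, and \eqref{eq:alternative} gives the hardness.

(2) An output-polynomial algorithm runs in polynomial time on $\hf$, and by \eqref{eq:alternative} it decides Subset Sum.
Conversely, if $\cP=\cNP$, the lexicographically smallest feasible point of a zone can be found in polynomial time.
This point is nondominated, so Proposition~\ref{prop:generic} applies.

(3) We use the time-out argument of \citet{LawLenRin80}.
If the Subset Sum instance has no solution, then $\hf$ has at most $K$ efficient solutions.
Run the assumed algorithm for the time it may need on such an instance, and accept if it does not halt or if it outputs a solution with image $z^*$.
This decides Subset Sum in polynomial time.
Conversely, if $\cP=\cNP$, we generate $\ND$ and list the solutions of $f(x)=z$ for each $z\in\ND$ by backtracking, testing at each step whether the current partial solution can be completed.

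The last statement follows from Theorem~\ref{th:embedding}(4).
\end{proof}

\subsection{Arbitrary feasible sets}

A \emph{binary problem} is a family of nonempty sets $X_I\subset\{0,1\}^{n_I}$ indexed by strings $I$, such as encodings of graphs, with $n_I\leq|I|$.
Its $p$-objective version is \eqref{eq:moco}, where the input consists of $I$ and arbitrary integer cost vectors.
We make no assumption on how $I$ describes $X_I$.

A set $J$ of coordinates is \emph{shattered} by $X_I$ if the projection of $X_I$ onto $J$ is all of $\{0,1\}^J$.
Let $d_I$ be the largest cardinality of a shattered set.
The lemma of \citet{Sau72} and \citet{She72} states that
\begin{equation}\label{eq:sauer}
|X_I|\leq\sum_{j\leq d_I}\binom{n_I}{j}\leq(n_I+1)^{d_I}.
\end{equation}

\begin{theorem}\label{th:universal}
Suppose that the $p$-objective version of a binary problem has an output-polynomial algorithm for some fixed $p\geq2$.
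\begin{itemize}
\item[(1)] If, given $t$, one can construct in time $t^{O(1)}$ an index $I$ and a set of $t$ coordinates shattered by $X_I$, then $\cP=\cNP$.
\item[(2)] If for every large $t$ there is an index $I$ with $|I|\leq t^{O(1)}$ and $|X_I|\geq2^t$, then $\cNP\subset\cP/\mathrm{poly}$.
\item[(3)] Assume that there are $\varepsilon,\beta>0$ such that, for all large $n$, Subset Sum on $n$ numbers of $n^\beta$ bits has no Boolean circuit of size $2^{\varepsilon n}$. Then $|X_I|\leq|I|^{O(\log|I|)}$.
\end{itemize}
If, for each $I$, all solutions in $X_I$ have the same cardinality, the same conclusions hold for an algorithm that accepts only positive costs.
\end{theorem}

\begin{proof}
Let $J$ be shattered by $X_I$, and let $\hf$ be an unconstrained instance with at most $|J|$ variables.
Place its cost vectors on distinct coordinates of $J$ and give cost zero to all other coordinates.
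The resulting instance on $X_I$ has the same feasible points as $\hf$, and hence the same nondominated set.
If all solutions have the same cardinality, adding a large multiple of $\Bone$ to every cost vector makes the costs positive and only translates this set by a known vector.
Thus, by \eqref{eq:alternative}, if we are given $I$ and a sufficiently large shattered set, the algorithm decides Subset Sum in time polynomial in $|I|$, $K$ and the length of the Subset Sum instance.

Statement (1) follows by taking $q=n$.

For (2), apply the hypothesis to $t^2$.
By \eqref{eq:sauer} we get $d_I=\Omega(t^2/\log t)$, so $d_I\geq t$ for large $t$.
With $q=n$, the number of variables of $\hf$ is polynomial in $n$ and depends only on $n$.
A suitable index and shattered set therefore form an advice string of polynomial length for Subset Sum.

For (3), let $n=\lfloor d_I/2\rfloor$ and $q=\lceil\log n\rceil$.
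If $n$ exceeds some constant, then $\hf$ has at most $2n\leq d_I$ variables, and $K=2^{o(n)}$.
Hard-wiring $I$ and a largest shattered set gives a circuit of size $|I|^{O(1)}2^{o(n)}$ for Subset Sum on $n$ numbers of $n^\beta$ bits.
The assumption forces $d_I=O(\log|I|)$, and \eqref{eq:sauer} gives the claim.
\end{proof}

Under the assumption in (3), an output-polynomial algorithm can thus exist only if the feasible set itself has quasi-polynomial cardinality.
For the classical problems, shattered sets are easy to exhibit.
The link between the unconstrained and spanning tree problems is due to \citet{Bok18}.

\begin{corollary}\label{cor:classical}
Unless $\cP=\cNP$, none of the following problems has an output-polynomial algorithm, even with two objectives and positive costs: minimum spanning tree, assignment, minimum $s$-$t$ cut, and minimum cost basis of a uniform matroid.
\end{corollary}

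\begin{proof}
We give shattered sets of any cardinality $d$, in instances whose solutions all have the same cardinality, and apply Theorem~\ref{th:universal}(1).
For spanning trees, take $d$ triangles that share one vertex, and one edge of each triangle.
For assignments, take $d$ vertex-disjoint $4$-cycles in $K_{2d,2d}$, and one edge of each cycle.
For $s$-$t$ cuts, take $d$ internally disjoint $s$-$t$ paths of length two, and one edge of each path.
For the uniform matroid of rank $d$ on $2d$ elements, take any $d$ elements.
\end{proof}

\begin{remark}
Theorem~\ref{th:universal} does not hold for positive costs without some condition such as equal cardinality.
A connected graph has exponentially many cuts, yet the global minimum cut problem with nonnegative costs is output-polynomial for fixed $p$ \citep{BokEhrMorMut17}.
\end{remark}

\subsection{Tight bound on the exponent}

Let $\alpha_{\rm SS}$ be the infimum of all $\alpha\geq0$ such that Subset Sum on $n$ numbers can be solved in time $2^{\alpha n}L^{O(1)}$.
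Let $\alpha_p$ be the infimum of all $\alpha\geq0$ such that the nondominated set of an unconstrained instance with $p$ objectives and $n$ variables can be generated in time $2^{\alpha n}(L+|\ND|)^{O(1)}$.
The degree of the polynomial is arbitrary and may depend on $\alpha$.

\begin{theorem}\label{th:exponent}
For every fixed $p\geq2$ we have $\alpha_p=\alpha_{\rm SS}$.
Moreover, every exponent achieved for Subset Sum is achieved by an implementation of the generic method.
\end{theorem}

\begin{proof}
\emph{Claim 1: $\alpha_{\rm SS}\leq\alpha_p$.}
Use \eqref{eq:subsetsum} with $q=\lceil\log n\rceil$.
The instance $\hf$ has $n+(\log n)^{O(1)}$ variables and $2^{o(n)}$ nondominated points.
By \eqref{eq:alternative}, a generation algorithm with exponent $\alpha$ decides Subset Sum in time $2^{\alpha n+o(n)}L^{O(1)}$.

\emph{Claim 2: a zone can be explored with $L^{O(1)}$ instances of Subset Sum on $n$ numbers, each of length $L^{O(1)}$.}
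Together with Proposition~\ref{prop:generic}, this proves the rest of the theorem.
The claim follows from the technique of \citet{NedLeeZwa12}, which we recall for completeness.

The lexicographically smallest feasible point of a zone can be found by bisection, with $L^{O(1)}$ feasibility tests for systems of $p$ inequalities of the form $\sum_ia_ix_i\leq b$ with integer coefficients.
For one such inequality and an integer $h\geq0$, let
$$r_h(x)=\lfloor b/2^h\rfloor-\sum_i\lfloor a_i/2^h\rfloor x_i,\qquad\text{so that}\qquad|r_h(x)-r_0(x)/2^h|\leq n .$$
If $r_h(x)\geq n$ for some $h$, then $r_0(x)\geq0$.
If $r_0(x)>4n$, then there is $h\geq1$ with $2n<r_0(x)/2^h\leq4n$, and for this $h$ we have $n\leq r_h(x)\leq5n$.
So the inequality $r_0(x)\geq0$ holds if and only if one of the equations
$$r_0(x)=j\quad(0\leq j\leq4n),\qquad r_h(x)=j\quad\Big(n\leq j\leq5n,\ \ 2\leq2^h\leq|b|+\sum_i|a_i|\Big)$$
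holds.
There are $L^{O(1)}$ ways to choose one equation for each of the $p$ inequalities.
Each resulting system is equivalent to a single equation, obtained by adding its equations multiplied by successive powers of a sufficiently large integer.
Replacing $x_i$ by $1-x_i$ wherever the coefficient is negative yields an instance of Subset Sum, which is trivially infeasible if its right-hand side is negative.
\end{proof}

Both reductions are deterministic, so the equality also holds for randomized algorithms with bounded error, after the usual amplification.
\citet{HorSah74} showed that $\alpha_{\rm SS}\leq1/2$, and a recent preprint gives a randomized algorithm with exponent $0.49$ for numbers of polynomial length \citep{Ope26}.
By Claim~2 such bounds carry over to the generation of the nondominated set.
By Claim~1 the exponent of generation cannot be lowered without lowering that of Subset Sum.

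\section{Conclusions}\label{sec:conclusions}

We showed that a small nondominated set need not be easy to generate, even with two objectives and no constraints.
Any search zone of an unconstrained instance can be made the last unexplored zone of an instance whose other nondominated points are few and known.
Under standard assumptions, this excludes output-polynomial algorithms for the knapsack and spanning tree problems, and for every binary problem with exponentially many solutions and unrestricted linear costs.
For the unconstrained problem it also shows that the exploration of search zones achieves the optimal exponent.

Our instances use costs of exponential magnitude.
This is unavoidable for the unconstrained problem, which dynamic programming solves in pseudo-polynomial time for fixed $p$.
The instances also rely on exact ties between large terms, so the results say nothing about randomly perturbed costs.
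In particular, they do not decide whether the bi-objective spanning tree problem can be solved in smoothed polynomial time.
Two further questions concern Theorem~\ref{th:universal}: whether the quasi-polynomial bound can be lowered to a polynomial one under a suitable assumption, and which problems, besides global minimum cut, become tractable when the costs are restricted to be nonnegative.

\begin{thebibliography}{99}

\bibitem[Balas and Zemel(1980)]{BalZem80}
E.~Balas and E.~Zemel.
An algorithm for large zero-one knapsack problems.
\emph{Operations Research}, 28(5):1130--1154, 1980.

\bibitem[B\"okler(2018)]{Bok18}
F.~B\"okler.
\emph{Output-sensitive Complexity of Multiobjective Combinatorial Optimization with an Application to the Multiobjective Shortest Path Problem}.
PhD thesis, TU Dortmund, 2018.

\bibitem[B\"okler et~al.(2017)]{BokEhrMorMut17}
F.~B\"okler, M.~Ehrgott, C.~Morris, and P.~Mutzel.
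Output-sensitive complexity of multiobjective combinatorial optimization.
\emph{Journal of Multi-Criteria Decision Analysis}, 24(1--2):25--36, 2017.

\bibitem[Brunsch and R\"oglin(2015)]{BruRog15}
T.~Brunsch and H.~R\"oglin.
Improved smoothed analysis of multiobjective optimization.
\emph{Journal of the ACM}, 62(1), Article~4, 2015.

\bibitem[Gorski et~al.(2021)]{GorKlaSud21}
J.~Gorski, K.~Klamroth, and J.~Sudhoff.
Biobjective optimization problems on matroids with binary costs.
arXiv:2108.00709, 2021.

\bibitem[Horowitz and Sahni(1974)]{HorSah74}
E.~Horowitz and S.~Sahni.
Computing partitions with applications to the knapsack problem.
\emph{Journal of the ACM}, 21(2):277--292, 1974.

\bibitem[Kaplan et~al.(2008)]{KapRubShaVer08}
H.~Kaplan, N.~Rubin, M.~Sharir, and E.~Verbin.
Efficient colored orthogonal range counting.
\emph{SIAM Journal on Computing}, 38(3):982--1011, 2008.

\bibitem[Karp(1972)]{Kar72}
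R.~M. Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, pages 85--103. Plenum Press, 1972.

\bibitem[Klamroth et~al.(2015)]{KlaLacVan15}
K.~Klamroth, R.~Lacour, and D.~Vanderpooten.
On the representation of the search region in multi-objective optimization.
\emph{European Journal of Operational Research}, 245(3):767--778, 2015.

\bibitem[Lawler et~al.(1980)]{LawLenRin80}
E.~L. Lawler, J.~K. Lenstra, and A.~H.~G. Rinnooy~Kan.
Generating all maximal independent sets: NP-hardness and polynomial-time algorithms.
\emph{SIAM Journal on Computing}, 9(3):558--565, 1980.

\bibitem[Nederlof et~al.(2012)]{NedLeeZwa12}
J.~Nederlof, E.~J. van Leeuwen, and R.~van~der Zwaan.
Reducing a target interval to a few exact queries.
In \emph{Mathematical Foundations of Computer Science}, 2012. arXiv:1208.4225.

\bibitem[Nemhauser and Ullmann(1969)]{NemUll69}
G.~L. Nemhauser and Z.~Ullmann.
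Discrete dynamic programming and capital allocation.
\emph{Management Science}, 15(9):494--505, 1969.

\bibitem[Nikoleit et~al.(2026)]{NikAnaNarRog26}
H.~Nikoleit, A.~Anand, A.~M. Naredla, and H.~R\"oglin.
The art of being difficult: Combining human and AI strengths to find adversarial instances for heuristics.
arXiv:2601.16849, 2026.

\bibitem[OpenAI(2026)]{Ope26}
OpenAI.
Subset Sum in time $O(2^{0.49n})$.
Preprint, \url{github.com/openai/math}, October 2026.

\bibitem[R\"oglin(2020)]{Rog20}
H.~R\"oglin.
Smoothed analysis of Pareto curves in multiobjective optimization.
In T.~Roughgarden, editor, \emph{Beyond the Worst-Case Analysis of Algorithms}. Cambridge University Press, 2020. arXiv:2010.11064.

\bibitem[Sauer(1972)]{Sau72}
N.~Sauer.
On the density of families of sets.
\emph{Journal of Combinatorial Theory, Series A}, 13(1):145--147, 1972.

\bibitem[Shelah(1972)]{She72}
S.~Shelah.
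A combinatorial problem; stability and order for models and theories in infinitary languages.
\emph{Pacific Journal of Mathematics}, 41(1):247--261, 1972.

\end{thebibliography}

\end{document}
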